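\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}{Assumption}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Mean Queue Lengths in a State-Dependent\\ Polling Model: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The formulas of Fayolle and Lasgouttes for the mean queue lengths in a
symmetric $1$-limited polling model with two routing matrices are given
a short proof. The Fourier coefficients of the queue-length vector,
measured from the position of the server, satisfy a one-line recursion,
and it suffices to take its mean and its mean square. The same
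computation yields the ergodicity condition and removes the moment
hypothesis on the queue lengths. The mean waiting time follows.
\end{abstract}

\section{Introduction}

A vehicle works a network of $N$ stops and carries one passenger at a
time. If somebody is waiting at the stop it has just reached, its next
stop is that person's destination, drawn from a stochastic matrix $P$.
If not, it drives off empty to a stop drawn from another matrix
$\widetilde P$. How long are the queues that it meets?

In queueing terms, this is a polling system with $1$-limited service
and state-dependent routing. The position of the server is in general
not a Markov chain, so it cannot be studied separately from the queues.
Fayolle and Lasgouttes~\cite{FL} nevertheless obtained the mean queue
lengths in closed form under symmetry assumptions. Their main theorem
\cite[Section~5]{FL} is the subject of this paper.

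A general account of polling models is given by Takagi~\cite{Tak}. For
state-independent routing, Boxma and Groenendijk~\cite{BG} and Boxma and
Weststrate~\cite{BW} derive pseudo-conservation laws, which determine
the mean waiting time in symmetric systems. Routing with two matrices is
also considered by Srinivasan~\cite{Sri}. Foss and Last~\cite{FoL}
establish stability for general state-dependent routing with exhaustive
service. The only earlier proof of the theorem of~\cite{FL} known to us
is the original one. It starts from a matrix equation for generating
functions, multiplies it by a suitably perturbed null vector, and
expands the result to second order along curves in the unit polydisc. A
second expansion, along other curves, is then needed to conclude.

The technique used below goes back to Kendall~\cite{Ken}, who found the
mean length of the $M/G/1$ queue by squaring the recursion of the
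embedded chain. It was extended to networks by Bertsimas, Paschalidis
and Tsitsiklis~\cite{BPT} and by Kumar and Kumar~\cite{KK}, and to
systems with changeover times by Bertsimas and Ni\~no-Mora~\cite{BN}.
Kumar and Meyn~\cite{KM} showed that the same quadratic identities
provide Lyapunov functions.

Our contribution is a choice of variables for which these identities can
be solved at sight: the Fourier coefficients of the queue-length vector
\emph{as seen from the server}. In one step, such a coefficient receives
an arrival term and is multiplied by a root of unity. Except for the
coefficient that counts all the customers, the arrival term is centered,
so it disappears from the mean. The root of unity disappears from the
squared modulus. What remains is a pair of scalar linear equations for
each frequency. Neither generating functions nor expansions are needed,
and no result of~\cite{FL} is used.

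Section~\ref{sec:model} sets up the model and the recursion, and
Section~\ref{sec:mean} proves the theorem. The remaining sections are
complements. Section~\ref{sec:ergo} gives the ergodicity condition and
shows that the mean queue lengths are automatically finite, and
Section~\ref{sec:wait} recovers the waiting time formula of~\cite{FL}.
Two standard facts are proved in the Appendix.

\section{Presentation of the model}\label{sec:model}

The set of stations is $\cS=\{1,\dots,N\}$, and indices are read modulo
$N$. At a polling instant, the server is at station $S$ and $X_q$
customers are waiting at station $q$. Put
\[
 \chi=\ind{X_S>0},\qquad \tilde\chi=1-\chi .
\]
One customer is served if $\chi=1$, and none otherwise. With $e_q$ the
$q$-th unit vector, the state at the next polling instant is
\[
 S'=S+D,\qquad X'=X-\chi e_S+B .
\]
Given the past and $S=i$, the event $S'=j$ has probability $p_{i,j}$ if
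$\chi=1$ and $\tilde p_{i,j}$ if $\chi=0$. These are the entries of $P$
and $\widetilde P$. Given also $S'=j$, the vector $B\in\ZZ_+^N$ of new
arrivals has a law determined by $(i,j,\chi)$. Its coordinates have
finite second moments and may be dependent. As in~\cite{FL}, the Markov
chain $\cL=(S,X)$ on $\cS\times\ZZ_+^N$ is taken to be irreducible. We
call it \emph{ergodic} if it is positive recurrent; it may be periodic.

\begin{ass}\label{ass:sym}
We have $p_{i,j}=p_{j-i}$ and $\tilde p_{i,j}=\tilde p_{j-i}$. The law
of $B$ given $(i,j,\chi)$ depends only on $(j-i,\chi)$, and is invariant
under cyclic shifts of the coordinates.
\end{ass}

This assumption is in force throughout. Given the past, the law of
$(D,B)$ then depends on $\chi$ alone. Let
$\omega_k=\exp(2\pi\sqrt{-1}\,k/N)$ and, for $k,d\in\cS$,
\begin{gather*}
 \mu_k=\sum_{j=1}^Np_j\omega_k^j,\qquad
 \alpha=\EE[B_q\mid\chi=1],\\
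 \alpha^{(2)}_d=\EE[B_qB_{q+d}\mid\chi=1]-\alpha\ind{d=N}.
\end{gather*}
The last two quantities do not depend on $q$. Define $\tilde\mu_k$,
$\tilde\alpha$ and $\tilde\alpha^{(2)}_d$ in the same way, with
$\tilde p_j$ and $\chi=0$.

We work with the variables
\[
 Z_k=\sum_{q=1}^NX_q\,\omega_k^{S-q},\qquad
 U_k=Z_k-\chi,\qquad
 C_k=\sum_{q=1}^NB_q\,\omega_k^{S-q}.
\]
They are the Fourier coefficients of the customers present, of those
left waiting, and of the new arrivals. For $k=N$ they are the total
numbers of these customers, so $|Z_k|\le Z_N$, $|U_k|\le U_N$ and
$|C_k|\le C_N$. The dynamics become
\begin{equation}\label{eq:rec}
 Z_k=U_k+\chi,\qquad Z_k'=\omega_k^D\,(U_k+C_k),
\end{equation}
and Fourier inversion at the position of the server gives
\begin{equation}\label{eq:inv}
 \sum_{k=1}^NU_k=N(X_S-\chi).
\end{equation}

For a function $f$ of the state, write
$\Delta f=\EE[f(S',X')-f(S,X)\mid S,X]$. Put also
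$\varepsilon_k=\EE\bigl[|C_k|^2\bigm|S,X\bigr]-\chi$, which is a
function of $\chi$ alone.

\begin{lem}\label{lem:drift}
For $1\le k<N$,
\begin{align}
 \Delta Z_N&=-(1-N\alpha)\chi+N\tilde\alpha\tilde\chi,\label{eq:d1}\\
 \Delta Z_k&=-(1-\mu_k)\chi U_k-(1-\tilde\mu_k)\tilde\chi U_k-\chi,
                                                     \label{eq:d2}\\
 \Delta Z_N^2&=-2(1-N\alpha)\chi U_N+2N\tilde\alpha\tilde\chi U_N
               +\varepsilon_N,\label{eq:d3}\\
 \Delta|Z_k|^2&=-2\chi\Re U_k+\varepsilon_k.\label{eq:d4}
\end{align}
\end{lem}

\begin{proof}
Given $(S,X,D)$, all the $B_q$ have the same mean, so
$\EE[C_k\mid S,X,D]=0$ for $k<N$. Moreover,
\[
 \EE[C_N\mid S,X]=N\alpha\chi+N\tilde\alpha\tilde\chi,\qquad
 \EE[\omega_k^D\mid S,X]=\mu_k\chi+\tilde\mu_k\tilde\chi .
\]
Taking conditional means in~\eqref{eq:rec} gives~\eqref{eq:d1}
and~\eqref{eq:d2}. Next, with $^*$ denoting complex conjugation,
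\eqref{eq:rec} implies for every $k\in\cS$ that
\begin{equation}\label{eq:sq}
 |Z_k'|^2-|Z_k|^2=2\Re\bigl(U_k^*(C_k-\chi)\bigr)+|C_k|^2-\chi .
\end{equation}
Taking conditional means again gives~\eqref{eq:d3} and~\eqref{eq:d4}.
\end{proof}

\section{The mean queue length at polling instants}\label{sec:mean}

The theorem of~\cite{FL} has two further hypotheses.

\begin{ass}\label{ass:irr}
$\tilde\mu_k\ne1$ for $1\le k<N$.
\end{ass}

\begin{ass}\label{ass:mir}
$(I-P)(I-\widetilde P^{\top})=(I-P^{\top})(I-\widetilde P)$.
\end{ass}

The vector $(\omega_k^q)_{q\in\cS}$ is an eigenvector of $P$,
$\widetilde P$, $P^\top$ and $\widetilde P^\top$, with eigenvalues
$\mu_k$, $\tilde\mu_k$, $\mu_k^*$ and $\tilde\mu_k^*$. Thus
Assumption~\ref{ass:mir} makes $(1-\mu_k)(1-\tilde\mu_k^*)$ real, that
is,
\[
 r_k:=\frac{1-\mu_k}{1-\tilde\mu_k}\in\mathbb{R},\qquad 1\le k<N .
\]

In the stationary regime, let $\beta=\PP(X_S>0)$ and
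\[
 \bar\alpha=\beta\alpha+(1-\beta)\tilde\alpha,\qquad
 \bar\alpha^{(2)}_d=\beta\alpha^{(2)}_d+(1-\beta)\tilde\alpha^{(2)}_d .
\]
To shorten the formulas, set
\begin{align*}
 \eta&=1-N\alpha+N\tilde\alpha, &
 g_k&=\frac12\sum_{d=1}^N\bar\alpha^{(2)}_d\omega_k^d,\\
 K&=\sum_{k=1}^{N-1}\frac1{1-\tilde\mu_k}, &
 G&=\sum_{k=1}^{N-1}\frac{\mu_k-\tilde\mu_k}{1-\tilde\mu_k}\,g_k .
\end{align*}
The number $K$ is real, because $\tilde\mu_{N-k}=\tilde\mu_k^*$.

\begin{thm}[Fayolle and Lasgouttes]\label{thm:main}
Under Assumptions~\ref{ass:sym}--\ref{ass:mir}, suppose that $\cL$ is
ergodic and that its stationary law satisfies $\EE Z_N<\infty$. Then
$N\alpha<1$ and, for each station $m$,
\begin{align}
 \PP(X_m=0\mid S=m)&=\frac{1-N\alpha}{\eta},\label{eq:T1}\\
 \EE[X_m\mid S=m]&=N\bar\alpha
   +\frac{N\tilde\alpha\bar\alpha K+\eta\frac N2\bar\alpha^{(2)}_N
          +N(\alpha-\tilde\alpha)g_N-N\tilde\alpha G}{1-N\alpha},
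                                                     \label{eq:T2}\\
 \EE X_m&=\bar\alpha
   +\frac{\tilde\alpha K+\eta\frac N2\bar\alpha^{(2)}_N
          +N(\alpha-\tilde\alpha)g_N-\eta G}{1-N\alpha}.\label{eq:T3}
\end{align}
\end{thm}

In~\cite{FL}, all the variables involved are supposed to have second
moments. Here only a first moment of $X$ is required, and
Theorem~\ref{thm:ergo} will show that even this hypothesis is redundant.

\begin{proof}
Rotating $S$ and $X$ together preserves the transition probabilities,
and hence the unique stationary law. The three quantities to be computed
are therefore $1-\beta$, $\EE X_S$ and $\EE Z_N/N$.

The increments of $Z_k$ are integrable. So are those of $|Z_k|^2$,
by~\eqref{eq:sq} and because $\EE[C_N\mid S,X]$ is bounded. By
stationarity (Lemma~\ref{lem:zero}), each of the
drifts~\eqref{eq:d1}--\eqref{eq:d4} has mean zero.

For~\eqref{eq:d1}, this says that
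$(1-N\alpha)\beta=N\tilde\alpha(1-\beta)$, or $\beta=N\bar\alpha$.
Irreducibility gives $0<\beta<1$. It also gives $\tilde\alpha>0$, since
otherwise an empty system would stay empty. Hence $N\alpha<1$ and
\begin{equation}\label{eq:beta}
 \beta=N\bar\alpha=N\tilde\alpha/\eta,
\end{equation}
which proves~\eqref{eq:T1}. It follows that
\[
 \EE\varepsilon_k=\sum_{q,d=1}^N\EE[B_qB_{q+d}]\,\omega_k^d-\beta
 =2Ng_k+N\bar\alpha-\beta=2Ng_k .
\]

Put $u_k=\EE[\chi U_k]/N$ and $\tilde u_k=\EE[\tilde\chi U_k]/N$. The
other three drifts give, for $k<N$,
\begin{align}
 (1-\mu_k)u_k+(1-\tilde\mu_k)\tilde u_k&=-\bar\alpha,\label{eq:a}\\
 (1-N\alpha)u_N-N\tilde\alpha\tilde u_N&=g_N,\label{eq:b}\\
 \Re u_k&=g_k .\label{eq:c}
\end{align}
Multiplying~\eqref{eq:inv} by $\tilde\chi$ or by $\chi$ and taking
means, we get
\[
 \sum_{k=1}^N\tilde u_k=0,\qquad \sum_{k=1}^Nu_k=\EE X_S-\beta .
\]
Since $\tilde u_N$ and the $r_k$ are real, the first of these relations,
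with~\eqref{eq:a} and~\eqref{eq:c}, yields
\begin{equation}\label{eq:key}
 \tilde u_N
 =\Re\sum_{k<N}\Bigl(\frac{\bar\alpha}{1-\tilde\mu_k}+r_ku_k\Bigr)
 =\bar\alpha K+\sum_{k<N}r_kg_k .
\end{equation}
Now~\eqref{eq:b} determines $u_N$, and we obtain
\begin{align*}
 \EE X_S&=\beta+\sum_{k<N}\Re u_k+u_N
  =N\bar\alpha+\sum_{k<N}g_k
   +\frac{g_N+N\tilde\alpha\tilde u_N}{1-N\alpha},\\
 \EE Z_N/N&=\bar\alpha+u_N+\tilde u_N
  =\bar\alpha+\frac{g_N+\eta\tilde u_N}{1-N\alpha}.
\end{align*}
These are~\eqref{eq:T2} and~\eqref{eq:T3}. Indeed,
$\eta\bar\alpha=\tilde\alpha$ and
$r_k=1-(\mu_k-\tilde\mu_k)/(1-\tilde\mu_k)$, and it only remains to
substitute
\[
 \sum_{k<N}g_k=\frac N2\bar\alpha^{(2)}_N-g_N,\qquad
 \tilde u_N=\bar\alpha K+\frac N2\bar\alpha^{(2)}_N-g_N-G.\qedhere
\]
\end{proof}

\subsection*{Remarks}

\begin{enumerate}
\item Three ingredients come from~\cite{FL}: the use of roots of unity,
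the observation that $r_k$ is real, and the relation
$\sum_k\tilde u_k=0$, which appears there in terms of generating
functions. Formula~\eqref{eq:key} is also an intermediate step of that
paper. Equations~\eqref{eq:a}--\eqref{eq:c} replace its expansion lemma
and both of its second-order computations.
\item We never divide by $1-\mu_k$. The case $\mu_k=1$, which includes
exhaustive service ($P=I$), thus needs no separate treatment. It is
excluded from the computations of~\cite{FL}, where a longer variant of
the argument is only indicated.
\item Assumption~\ref{ass:mir} serves only in the last equality
of~\eqref{eq:key}. Without it, one is left with the term
$-\sum_{k<N}\Im r_k\Im u_k$, about which~\eqref{eq:c} says nothing.
\end{enumerate}

\section{A criterion for ergodicity}\label{sec:ergo}

The elimination that led to~\eqref{eq:key} can also be carried out
before taking means. It then produces a Lyapunov function.

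\begin{thm}\label{thm:ergo}
Under Assumptions~\ref{ass:sym}--\ref{ass:mir}, the chain $\cL$ is
ergodic if and only if $N\alpha<1$. In that case $\EE Z_N<\infty$, so
that \eqref{eq:T1}--\eqref{eq:T3} hold.
\end{thm}

\begin{proof}
The derivation of $N\alpha<1$ in Theorem~\ref{thm:main} used only the
increment $Z_N'-Z_N=C_N-\chi$, which is integrable whatever the law of
$X$. The condition is therefore necessary.

Conversely, let $N\alpha<1$, so that $\eta>0$. For $k<N$ we have
$\Re\mu_k\le1$. We also have $\Re\tilde\mu_k<1$, because
$|\tilde\mu_k|\le1$ and $\tilde\mu_k\ne1$. Taking real parts in
$1-\mu_k=r_k(1-\tilde\mu_k)$ shows that $r_k\ge0$. Define
\[
 V_k=\frac{r_k}2|Z_k|^2-\Re\frac{Z_k}{1-\tilde\mu_k},\qquad
 V=\frac12Z_N^2+\eta\sum_{k<N}V_k .
\]
Since $|Z_k|\le Z_N$, we have $V\ge\frac12Z_N^2-cZ_N$ for some constant
$c$, so $V$ is bounded below.

Write $O(1)$ for any function of $\chi$ alone. By~\eqref{eq:d2}
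and~\eqref{eq:d4}, $\Delta V_k=\tilde\chi\Re U_k+O(1)$.
By~\eqref{eq:inv}, $\sum_{k<N}\tilde\chi\Re U_k=-\tilde\chi U_N$.
Together with~\eqref{eq:d3}, this gives
\begin{align*}
 \Delta V&=-(1-N\alpha)\chi U_N+(N\tilde\alpha-\eta)\tilde\chi U_N+O(1)\\
 &=-(1-N\alpha)Z_N+O(1).
\end{align*}
Lemma~\ref{lem:foster}, with $f=(1-N\alpha)Z_N$, completes the proof.
\end{proof}

For symmetric systems, the necessary conditions of
\cite[Section~4]{FL} reduce to $N\alpha<1$. Their sufficiency for
$P\ne\widetilde P$ is conjectured there. Theorem~\ref{thm:ergo} confirms
this under Assumptions~\ref{ass:sym}--\ref{ass:mir}; it does not address
asymmetric systems.

\section{The waiting time of a customer}\label{sec:wait}

Suppose now that the stations are fed by independent compound Poisson
processes with the same law. Each brings $\lambda$ customers per unit
time, in batches whose size has first two moments $b$ and $b^{(2)}$. Let
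$\theta$ be the time from a polling instant to the next. Given the past,
the pair $(D,\theta)$ has a law depending only on $\chi$, and is
independent of the future arrival processes. The first two moments of
$\theta$ are $\tau,\tau^{(2)}$ when $\chi=1$, and
$\tilde\tau,\tilde\tau^{(2)}$ when $\chi=0$. All these moments are
finite.

A customer waits until the polling instant at which he is picked up. We
write $\EE W$ for the stationary mean of this delay, that is, its
long-run average over customers. The next formula is that of
\cite[Section~6]{FL}.

\begin{thm}\label{thm:wait}
Let Assumptions~\ref{ass:sym}--\ref{ass:mir} hold, let $N\lambda\tau<1$,
and put $\kappa=(b^{(2)}-b)/(2b)$. Then
\begin{align*}
 \EE W={}&\frac{\tilde\tau K}{1-N\lambda\tau}
  +\frac{N\lambda\tau^{(2)}}{2(1-N\lambda\tau)}
  +\frac{\tilde\tau^{(2)}}{2\tilde\tau}\\
 &+\frac{\kappa}{1-N\lambda\tau}
   \Bigl[\tau+(N-1)\tilde\tau
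   -\tilde\tau\sum_{k=1}^{N-1}\frac{\mu_k-\tilde\mu_k}{1-\tilde\mu_k}\Bigr].
\end{align*}
\end{thm}

\begin{proof}
Here $\alpha=\lambda\tau$ and
$\alpha^{(2)}_d=\lambda^2\tau^{(2)}+2\kappa\alpha\ind{d=N}$, and
likewise with tildes. Theorem~\ref{thm:ergo} applies, and
\[
 g_k=\kappa\bar\alpha\quad(k<N),\qquad
 g_N=\kappa\bar\alpha+\tfrac12N\lambda^2\EE\theta^2 .
\]

We use the regenerative form of Little's argument. Cut time at the
returns of $\cL$ to a fixed state with $X=0$. Within a cycle, the sum of
the waiting times is the time integral of the number of waiting
customers. The number of customers in the cycle is the number of steps
with $\chi=1$. Now the mean of a sum over the steps of a cycle equals
the stationary mean of one term times the mean number of steps. By the
law of large numbers, $\beta\,\EE W$ is therefore the mean of that
integral over one stationary step:
\[
 \beta\,\EE W=\EE[\theta U_N]+\tfrac12N\lambda\,\EE\theta^2 .
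\]
Dividing by $N$ and using~\eqref{eq:b}, we find
\[
 \bar\alpha\,\EE W
 =\tau u_N+\tilde\tau\tilde u_N+\tfrac12\lambda\EE\theta^2
 =\frac{\kappa\bar\alpha\tau+\tilde\tau\tilde u_N
        +\frac12\lambda\EE\theta^2}{1-N\lambda\tau}.
\]
Finally, \eqref{eq:key} and~\eqref{eq:beta} give
\[
 \frac{\tilde u_N}{\bar\alpha}=K+\kappa\sum_{k<N}r_k,\qquad
 \frac{\lambda\EE\theta^2}{\bar\alpha}
 =N\lambda\tau^{(2)}+(1-N\lambda\tau)\frac{\tilde\tau^{(2)}}{\tilde\tau},
\]
and the formula follows.
\end{proof}

\appendix
\section*{Appendix: two standard facts}

Both lemmas are classical, and their proofs are included for
completeness. The first is a familiar tool for stationary
queues~\cite{BB}. It is applied above to real and imaginary parts, and
is immediate when the variables themselves are integrable.

\begin{lem}\label{lem:zero}
If two real random variables $R$ and $R'$ have the same law and $R'-R$
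is integrable, then $\EE[R'-R]=0$.
\end{lem}

\begin{proof}
Let $h_a(x)=\max(-a,\min(x,a))$. The variable $h_a(R')-h_a(R)$ has mean
zero and is bounded in modulus by $|R'-R|$. Let $a\to\infty$ and use
dominated convergence.
\end{proof}

The second is Foster's criterion with its moment bound; see
\cite[Chapter~14]{MT}.

\begin{lem}\label{lem:foster}
Let $(\xi_t)$ be an irreducible Markov chain on a countable set. Let $V$
be a real function bounded below, and let $f\ge0$ be such that
$\{f\le a\}$ is finite for every $a$. If $\Delta V\le c-f$ for some
constant $c$, then the chain is positive recurrent and the stationary
mean of $f$ is at most $c$.
\end{lem}

\begin{proof}
Start the chain from a fixed state and sum the drifts:
\[
 \frac1n\sum_{t<n}\EE f(\xi_t)\le c+\frac{V(\xi_0)-\inf V}{n}.
\]
If the chain were not positive recurrent, the Ces\`aro averages of
$\PP(\xi_t=y)$ would tend to $0$ for every $y$. As the sets $\{f\le a\}$
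are finite, the left side would tend to infinity, which is impossible.
These averages therefore tend to the stationary probabilities, and
Fatou's lemma gives the bound.
\end{proof}

\end{document}
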